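# The SLUR hierarchy stays strict under definitional extension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We use the notation of Gwynne and Kullmann [1]. The reduction $\mathrm r_0$ refutes a clause-set if it contains the empty clause. The reduction $\mathrm r_j$ repeatedly sets a literal $u$ to false when $\mathrm r_{j-1}$ refutes the result of setting $u$ to true. Thus $\mathrm r_1$ is unit propagation. We use the standard facts that the order of the steps is irrelevant, and that refutability survives adding clauses, assigning variables and increasing $j$.

A clause-set is in $\mathcal{UC}_k$ if $\mathrm r_k$ refutes all its unsatisfiable restrictions. It is in $\mathcal{PC}_k$ if, in addition, $\mathrm r_k$ finds all forced literals of its satisfiable restrictions. The main theorem of [1] is $\mathcal{SLUR}_k=\mathcal{UC}_k$, which gives the chain
$$\mathcal{PC}_1\subset\mathcal{UC}_1=\mathcal{SLUR}_1\subset\mathcal{PC}_2\subset\mathcal{UC}_2=\mathcal{SLUR}_2\subset\cdots$$

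A clause-set $G$ *represents* a Boolean function if its models project exactly onto the models of the function. It may use new variables. Its *size* is its number of literal occurrences. Its *ambiguity* is the largest number of its models with the same projection. Ambiguity 1 means that each new variable is a function of the old ones, as with Tseitin definitions.

Conjecture 9.4 of [1] says that every inclusion in the chain enlarges the set of functions with polynomial-size representations.

**Previous results.**

* Without new variables, $\mathcal{UC}_{k+1}$ is exponentially more succinct than $\mathcal{UC}_k$ [2], and $\mathcal{UC}_1$ is exponentially more succinct than $\mathcal{PC}_1$ [2, 3]. The other adjacent separations in the chain are part of the Main Conjecture of [2].
* With new variables, the known superpolynomial lower bounds come from monotone circuit lower bounds for testing consistency with the represented function [4, 5]. They apply to all fixed levels alike, so they cannot separate two levels.

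I know of no previous separation within the chain that allows arbitrary definitions of new variables. We separate all adjacent classes in this setting.

**Theorem.** Fix $k\ge1$. For all sufficiently large $L$ there are clause-sets of size $2^{O(\log^2L)}$ as follows.

* **(I)** One lies in $\mathcal{PC}_{k+1}$, and has no representation in $\mathcal{UC}_k=\mathcal{SLUR}_k$ with size and ambiguity both at most $2^L$.
* **(II)** One lies in $\mathcal{UC}_k=\mathcal{SLUR}_k$, and has no representation in $\mathcal{PC}_k$ with size and ambiguity both at most $2^L$.

For $L=\lfloor2^{\sqrt{\log n}}\rfloor$ these clause-sets have size $n^{O(1)}$, while $2^L$ exceeds every quasipolynomial in $n$.

**Corollary.** All the separations in Conjecture 9.4 of [1] with $k\ge1$ hold for representations of ambiguity 1. They also hold for representations of quasipolynomial ambiguity.

No restriction is placed on which functions the new variables compute. I do not prove the conjecture for unrestricted ambiguity, which can arise from one-sided definitions. The gap obtained is also smaller than exponential.

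**Plan.** Our formula contains many small gadgets. A representation at too low a level needs, for each gadget, a literal that depends on two of its coordinates (§4). An entropy argument makes these literals depend only on their own gadgets, on a dense set of models (§§6–7). Assigning many of them then creates a problem too hard for monotone circuits (§§5, 8). So we apply a circuit lower bound to a restriction of the unknown representation.

Throughout, $m=k+1$, logarithms are binary, constants may depend on $k$, and $L$ is large.

## 2. The gadget

A *label* is a pair $(p,b)\in[L^2]\times\{0,1\}$, and $p$ is its *index*. The labels $(p,0)$ and $(p,1)$ are *opposite*. Identify the labels with $\mathbb Z_{2L^2}=\{0,\dots,2L^2-1\}$.

The alphabet $D$ consists of all pairs (label, offset) with offset in $\mathbb Z_{2L^2}$, together with $L^9$ blank values. Let $X=D^m$. If $x\in X$ has no blank entry, let $\sigma(x)\in\mathbb Z_{2L^2}$ be the sum of its offsets, and say that $x$ *clashes* if two entries have opposite labels. Colour these points as follows.

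* **Case I.** The colours are the labels. If $x$ clashes, then $g(x)=\sigma(x)$. Otherwise $g(x)$ is opposite to the label of $x_i$, where $i\in[m]$ and $i\equiv\sigma(x)\pmod m$.
* **Case II.** The colours are $0,1$, and $g(x)=1$ iff $x$ clashes.

A *line* is obtained by letting one entry range over $D$. Colour the remaining points so that the following holds.

**(E)** Given at most four distinct parallel lines and a colour for each, some value of the varying entry realises all these colours.

A random colouring works. There are $L^{O(1)}$ requirements, and each fails with probability at most $(1-(2L^2)^{-4})^{L^9}$.

Write $x_0=g(x)$. A function $\theta:X\to\{0,1\}$ is *unary* if it is a function of one of $x_0,\dots,x_m$. A *square* has two values in each of two directions, with the other entries fixed. It is *admissible* if on it $g$ depends on at most one direction.

**Lemma 1.** If $\theta$ is not unary, it depends on both directions of some admissible square.

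*Proof.* Suppose there is no such square. We first show that on each axis-parallel plane, $\theta$ is a function of the row, of the column, or of the colour.

Call a pair of rows $(a_1,a_0)$ *opposed* if, in some column where they have the same colour, $\theta$ is 1 on $a_1$ and 0 on $a_0$. By hypothesis this then holds in every column where they have the same colour. Define opposed columns likewise.

If no rows are opposed, then $\theta(a,b)=f(b,g(a,b))$ for some $f$. By (E), every $2\times2$ submatrix of $f$ appears on an admissible square, so it has equal rows or equal columns. Hence $f$ depends on only one argument. The case with no opposed columns is symmetric.

Suppose that rows $(a_1,a_0)$ and columns $(b_1,b_0)$ are both opposed. For any column $c$, one of $(c,b_0)$ and $(b_1,c)$ is opposed: inspect a row where all three columns have the same colour. Choose $c$ with
$$g(a_1,c)=g(a_0,b_0),\qquad g(a_0,c)=g(a_1,b_1).$$
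Replacing $b_1$ or $b_0$ by $c$, we may assume $g(a_1,b_1)=g(a_0,b_0)=\beta$. Now choose $c'$ of colour $\beta$ in both rows. Then $\theta(a_1,c')=1$ and $\theta(a_0,c')=0$. So neither $(b_1,c')$ nor $(c',b_0)$ is opposed, a contradiction. This proves the statement for planes.

Call two points of a line a *flat edge* if they have the same colour. Any two points of the same colour are joined by flat edges: use (E) to give them a common value in one direction after another. So if $\theta$ is constant on flat edges, it is a function of $x_0$.

Otherwise $\theta$ changes on a flat edge, say between the values $a,a'$ in direction $i$. Call a line in direction $i$ *good* if $a,a'$ have the same colour on it. Call two such lines adjacent if they lie in a common plane. If $\theta$ distinguishes $a,a'$ on a good line, then it is a function of $x_i$ on every plane containing that line. By (E), applied as above, the good lines are connected under adjacency, and every line in direction $i$ is adjacent to a good one. So $\theta$ is a function of $x_i$. ∎

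A *position* $\pi$ prescribes some of $x_0,\dots,x_m$. We view it as a set of pairs $(i,a)$, and write $X_\pi$ for the points satisfying it. A set $\Gamma$ of pairs *covers* $X_\pi$ if each $x\in X_\pi$ has $(i,x_i)\in\Gamma$ for some $i$.

A *listing* chooses one label of each index. A pair $(i,a)$ is *listed* if the label of $a$ is chosen. Blanks are never listed. In Case II both colours are always listed.

**Lemma 2.** Let $|\pi|\le k$ and let $\Gamma$ cover $X_\pi$. A random listing lists all of $\pi$ and none of $\Gamma$ with probability at most $2^{k-L^2}$.

*Proof.* We may assume that some listing lists all of $\pi$, and that $\Gamma\cap\pi=\emptyset$. For each index $p$ not used by $\pi$, construct $x\in X_\pi$ as follows.

* Suppose the colour is unprescribed, or is prescribed as 0 in Case II. Give all free entries the label $(p,0)$. In Case I, choose the offsets so that the colour is $(p,1)$.
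* Otherwise at least two entries are free. Give all free entries index $p$, with a clash. In Case I, choose the offsets to obtain the prescribed colour.

The set $\Gamma$ contains a pair $(i,x_i)$ outside $\pi$. This pair is always listed or has index $p$. Different indices are independent. ∎

## 3. The formula

### Parameters

Let $W_0$ be the power of two with $L^4\le W_0<2L^4$. Put
$$d=100\log(2W_0),\quad n_0=2^d,\quad\Delta=1000d,\quad T=n_0\Delta/2,$$
$$R=2m,\quad N_R=8|X|T,\quad K=100RN_RL^3,\quad h=RK(L+2).$$
All of these are $L^{O(1)}$. Further put
$$M=(2h)^{\lceil800\ln h\rceil},\qquad N_{e-1}=K+MN_e\quad(1\le e\le R),\qquad N=N_0.$$
Then $N=2^{\Theta(\log^2L)}$.

### The host graph

Stage 0 has vertices $(t,i)\in[N]\times[m]$ and no edges. Vertex $(t,i)$ belongs to *gadget* $t$, and has domain $D$ and *support* $\{t\}$. Each stage $s=1,\dots,R+1$ adds two kinds of vertices.

* For each vertex $v$ of an earlier stage and each *tag* $c\in[N]$, it adds a *handle* adjacent to $v$, with support $\operatorname{supp}(v)\cup\{c\}$.
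* For any two handles of stage $s$, it adds a *link* adjacent to both, whose support is the union of theirs.

The vertex set $V$ has size $N^{O(1)}$. Handles and links have domain $[N|V|]$. Order $V$ by stage. Within a stage, order the handles by tag, breaking ties arbitrarily, and put each link between its two handles.

Let $Y$ be the product of all the domains. For $w\in Y$, let $w^t\in X$ be the state of gadget $t$, and let $w_{-U}$ be the restriction of $w$ to $V\setminus U$.

A *forbidden configuration* assigns value sets $Z_v$ to some vertices, in one of two ways:

* **(a)** to the vertices of one gadget, forming a non-admissible square or a $2\times2\times2$ cube;
* **(b)** to a vertex and two of its later neighbours, with two values each.

A box in $Y$ is *allowed* if each side is full or has size 1 or 2, and it includes no forbidden configuration. In an allowed box, the vertices with non-singleton sides induce a forest. On each gadget, the box lies in a line or is an admissible square. For the last statement, note that by (E) a full side times a side of size 2 includes a non-admissible square.

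### The clauses

A *finite variable* $z$ is encoded by Boolean variables $[z\in Z]$ for the subsets $Z$ of its domain of size 1 or 2. Write $[z=a]$ for $[z\in\{a\}]$. Its clauses are
$$[z\in Z]\to\neg[z=b]\ \ (b\notin Z),\qquad[z=a]\to[z\in Z]\ \ (a\in Z),\qquad[z\in Z]\vee\bigvee_{b\notin Z}[z=b].$$
A relation on finite variables is encoded by the *table clauses*
$$\bigwedge_{j\ne i}[z_j\in Z_j]\to\bigvee_a[z_i=a],$$
for all $i$ and all choices of the $Z_j$. Here $a$ ranges over the $i$th entries of the tuples of the relation compatible with the $Z_j$. Tautologies are omitted throughout.

The formula $F$ contains:

1. A finite variable for each vertex.
2. For each gadget, a finite colour variable and the table for $x_0=g(x_1,\dots,x_m)$.
3. For each edge $uv$, a finite variable $z_{uv}$ ranging over pairs of values, private finite variables $u',v'$, and two binary tables saying that $u',v'$ are the components of $z_{uv}$.
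4. For each $[v\in Z]$ with $v\in V$, a Boolean *switch* $y_{v,Z}$ and the clause $y_{v,Z}\to[v\in Z]$.
5. The wires described next.

The true switches describe a box, whose side at $v$ is the intersection of the $Z$ with $y_{v,Z}$ true. Let $\Phi_1,\dots,\Phi_\kappa$ be the clauses
$$\bigvee_v\ \bigvee_{Z\not\supseteq Z_v}y_{v,Z},$$
one for each forbidden configuration $(Z_v)$. Their conjunction $\Phi$ says that the described box includes no forbidden configuration. It is not part of $F$.

A *wire* from $c_0$ to $c_\kappa$ has private variables $c_1,\dots,c_{\kappa-1}$ and the clauses
$$y\to(c_{j-1}\leftrightarrow c_j)\qquad(1\le j\le\kappa,\ y\in\Phi_j).$$
There is a wire from $[v\in Z]$ to $y_{v,Z}$, and one from $[v\in Z]$ to $[v'\in Z]$ for each copy $v'$. When $v$ belongs to gadget $t$, order $\Phi$ on these wires so that its first clause comes from a configuration of type (a) on $t$.

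The size of $F$ is $N^{O(1)}=2^{O(\log^2L)}$.

Call a model of $F$ *active* if it satisfies $\Phi$. Each $w\in Y$ has exactly one active model. In it, every wire is constant and $y_{v,Z}$ says that $w_v\in Z$. Setting to true the switches that describe an allowed box $Q$ leaves exactly the active models of the points of $Q$.

**Lemma 3.** In Case I, $F\in\mathcal{PC}_{k+1}$. In Case II, $F\in\mathcal{UC}_k$.

*Proof.* Call a partial assignment *stable* if it is closed under unit propagation and has no conflict. Let $\operatorname{dom}z$ be the set of $a$ with $[z=a]$ not false. In a stable assignment this set is nonempty, and each of its values agrees with all assigned indicators of $z$.

Call $z$ *narrow* if $|\operatorname{dom}z|\le2$. Then $[z\in\operatorname{dom}z]$ is true. A gadget is *dead* if the current domains of its $k+2$ variables contain no tuple of its table.

*Claim A. Let $j\ge1$. If a stable assignment has a dead gadget with at most $j+1$ non-narrow variables, then $\mathrm r_j$ refutes it.*

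For $j=1$, choose two variables $z,z'$ of the gadget that include all its non-narrow ones, and take $a\in\operatorname{dom}z$. Consider the table clause for $z'$ whose premises are $[z=a]$ and the domains of the other variables. All its conclusions are false, contrary to stability.

For $j>1$, we may assume that some $z$ is not narrow. Assigning it any value and propagating gives a conflict or leaves at most $j$ non-narrow variables. By induction, $\mathrm r_j$ excludes every value of $z$.

*Claim B. A stable assignment without dead gadgets extends to a model.*

Suppose its true switches do not satisfy $\Phi$. Set the unassigned switches to false. Choose a tuple for each gadget, and a value for each other vertex and each $z_{uv}$. The components of the value of $z_{uv}$ lie in $\operatorname{dom}u'$ and $\operatorname{dom}v'$. Each wire falls into at least two intervals of equivalent variables. Each interval is unassigned or constantly assigned, and contains at most one end of the wire. So the wires can be completed.

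Suppose instead that the true switches satisfy $\Phi$. Then each wire is unassigned or constantly assigned. Hence $\operatorname{dom}z_{uv}$ projects exactly onto $\operatorname{dom}u$ and $\operatorname{dom}v$. The undetermined vertices induce a forest, so some $w$ respects all vertex and edge domains.

On each gadget there is a direction $i$ such that the other inputs are narrow and $g$ depends only on $x_i$ within the domains. A table clause therefore shows that $g(w^t)$ is in the domain of the colour variable. The active model of $w$ extends the assignment. This proves Claim B.

The claims give $F\in\mathcal{UC}_{k+1}$. In Case II the colour variables are always narrow, so $F\in\mathcal{UC}_k$.

In Case I, let $\psi$ be the assignment reached by $\mathrm r_{k+1}$ from a satisfiable restriction. For no unassigned literal $u$ does $\mathrm r_k$ refute $\psi+u$. Suppose that some $\psi+u$ is nevertheless unsatisfiable. Its propagation $\psi'$ is stable and has a dead gadget $t$. By Claim A, $t$ has no narrow variable.

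Hence no switch of $t$ is true in $\psi'$. By the ordering of the wires, no clause outside the gadget has propagated a literal of the gadget. As $t$ is not dead in $\psi$, the literal $u$ belongs to the gadget. It must have the form $\neg[z\in Z]$, since $z$ is not narrow.

Take $a$ in the domain of $z$ under $\psi'$. The literal $[z=a]$ is unassigned in $\psi$, propagates $u$, and makes $z$ narrow. By Claim A, $\mathrm r_k$ refutes $\psi+[z=a]$, a contradiction. ∎

**Standing assumption.** From now on, $G$ represents $F$ and has size and ambiguity at most $2^L$. It lies in $\mathcal{UC}_k$ in Case I, and in $\mathcal{PC}_k\subseteq\mathcal{UC}_k$ in Case II. We derive a contradiction. For each $w\in Y$, fix a model $\hat w$ of $G$ extending the active model of $w$.

## 4. Finding a non-unary literal

Fix a gadget, with colour variable $z_0$ and inputs $z_1,\dots,z_m$. Every model of $G$ gives it a *state* $x\in X$.

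A *triple* $(u,i,a)$ consists of a literal $u$ over the variables of $G$ and a pair $(i,a)$. It is *compatible* with $\pi$ if $\pi+(i,a)=\pi\cup\{(i,a)\}$ is a position. A set $A$ of triples *explains* a model of state $x$ if each literal $u$ true in that model has some $(u,i,x_i)\in A$.

Let $A^+_\pi$ consist of the triples $(u,i,a)$ compatible with $\pi$ for which
$$\{(i',a'):(u,i',a')\in A\}\quad\text{covers}\quad X_{\pi+(i,a)}.$$
A *$j$-strategy at $\pi$* is a set $A$ of triples compatible with $\pi$ that satisfies two conditions.

* **(S1)** Every $x\in X_\pi$ is the state of a model explained by $A$.
* **(S2)** If $j\ge1$ and $(u,i,a)\in A$, then some $(j-1)$-strategy at $\pi+(i,a)$ is contained in $A^+_\pi$ and has no triple with literal $\neg u$.

Let $B_0$ contain all triples except those $([z_i=a],i',a')$ with $(i',a')\ne(i,a)$.

**Lemma 4.** $B_0$ contains no $k$-strategy at the empty position.

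*Proof.* Otherwise unfold one, using (S2), into a tree with $2^{O(L)}$ nodes $(A,\pi,j)$, where $|\pi|\le k-j$. Consider two kinds of cover.

* For each node and each clause of $G$, take the pairs $(i,a)$ such that $(u,i,a)\in A$ for some $u$ in the clause. They cover $X_\pi$ by (S1).
* For each node with $j\ge1$, take the covers that define the members of $A^+_\pi$.

There are $2^{O(L)}$ covers, each for a position of size at most $k$. By Lemma 2, some listing meets every one of them whose position is fully listed. Fix it, and consider only nodes with fully listed positions.

Call $u$ *live* at a node if some $(u,i,a)\in A$ has $(i,a)$ listed. By the first kind of cover, every clause has a live literal. By the second, a literal live at a child is live at its parent.

We claim that if an assignment falsifies no literal live at $(A,\pi,j)$, then running $\mathrm r_j$ preserves this property, and so gives no refutation. This is clear for $j=0$. For $j>0$, a live literal $u$ has a child at which $\neg u$ is not live. By induction, $\mathrm r_{j-1}$ does not refute the current assignment extended by $u$. So $\mathrm r_j$ never falsifies $u$.

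Set $[z_i=a]$ to false for every unlisted $(i,a)$. By the definition of $B_0$, this falsifies no literal live at the root.

In Case I this restriction is unsatisfiable, because listed inputs have an unlisted colour. This contradicts $G\in\mathcal{UC}_k$.

In Case II it is satisfiable and forces $[z_0=1]$ to be false. That literal is live at the root, by (S1) and the definition of $B_0$. This contradicts $G\in\mathcal{PC}_k$. ∎

A *decision list* is a sequence of literals. Its *answer* on a model is its first true literal, or "none". There are at most $2^{L+2}$ possible answers.

**Lemma 5.** There is a procedure with $R$ rounds that works on every family $(\mu^x)_{x\in X}$ of models of $G$ in which $\mu^x$ has state $x$. In each round it chooses, from the earlier answers, one decision list for each $x$, and receives its answer on $\mu^x$. It outputs a literal $u$ and the function $x\mapsto\mu^x(u)$, and this function is not unary.

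*Proof.* Call $(u,i,a)$ *valid* if $u$ holds in every $\mu^x$ with $x_i=a$. We maintain $(B,\pi,j)$ such that:

* $B$ is a set of triples compatible with $\pi$, and includes all the valid ones;
* $B$ contains no $j$-strategy at $\pi$.

Any two of $x_0,\dots,x_m$ can be prescribed freely, by (E). With Lemma 4, this shows that $(B_0,\emptyset,k)$ qualifies.

Starting from $A_0=B$, delete one triple at a time that violates (S2) for the current set. This gives $A_0\supset A_1\supset\cdots$. The last set satisfies (S2), so it violates (S1). It therefore fails to explain some $\mu^x$ with $x\in X_\pi$.

For $x\in X_\pi$, let $f(x,u)$ be the least $f$ such that $A_f$ has no triple $(u,i,x_i)$, or $\infty$ if there is none. In one round, query at each such $x$ the list of all literals sorted by $f(x,\cdot)$. This finds $x$ and a literal $u$ true in $\mu^x$ with the least possible value $f^*=f(x,u)<\infty$. In a second round, query $u$ at all states. If the resulting function is not unary, stop.

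Otherwise some $(u,i,x_i)$ is valid. It lies in $B$, so it was deleted from some $A_f$ with $f<f^*$. This set $A_f$ explains all $\mu^{x'}$ with $x'\in X_\pi$. Hence $(A_f)^+_\pi$ contains every valid triple compatible with $\pi$.

Put $\pi'=\pi+(i,x_i)$. Let $B'$ consist of the triples in $(A_f)^+_\pi$ that are compatible with $\pi'$ and whose literal is not $\neg u$. No valid triple compatible with $\pi'$ has literal $\neg u$, since two compatible pairs have a common state. Also $B'$ contains no $(j-1)$-strategy at $\pi'$, because that was the reason for the deletion. Continue with $(B',\pi',j-1)$.

For $j=0$ there are no deletions, so the procedure must stop. It uses at most $2(k+1)=R$ rounds. ∎

After stopping, or on inconsistent answers, let the procedure choose empty lists.

## 5. A covering lemma

Fix a stage $s\ge1$. Take disjoint nonempty sets $I_1,I_2,\dots$ of vertices of earlier stages whose union is independent in the host graph, and tags $c_1<c_2<\cdots$. Their *comb* consists of:

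* the vertices of all the $I_j$;
* for each $v\in I_j$, its stage-$s$ handle with tag $c_j$;
* the links between consecutive ones among these handles.

The $j$th *segment* consists of $I_j$, its handles, and the link following each of these handles, if there is one. A *block* is a union of consecutive segments, and so is connected. Every comb vertex has at most one later neighbour in the comb. Thus a box that varies only on a comb has no forbidden configuration of type (b).

Take $n$ disjoint blocks. Let $Q$ be an allowed box that is fixed outside them and full on their stage-$s$ vertices. Write $Q=\Sigma_1\times\dots\times\Sigma_n$, with one factor per block, and let $\nu$ be its uniform measure.

Elements of the $\Sigma_i$ are *rows*. A *pattern* is a set of rows from distinct blocks. Its *weight* $\nu(\omega)$ is the probability that a point contains it. A *cell* is the set of $w\in Q$ whose active model extends to a model of $G$ satisfying a given set of literals.

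**Lemma 6.** Let $L\le W\le n\le L^{O(1)}$ and $2\le q\le L^{O(1)}$. For every cell $P$ there is a family of patterns of size at most $2W$ such that each point of $P$ contains one of them, and:

1. those of size at most $W$ have total weight at most $2(4q)^n\nu(P)$;
2. for each $\ell>W$, those of size $\ell$ have total weight at most $(n^2/q)^\ell$.

The proof combines the simulation of propagation by monotone circuits [4, 5] with Razborov's approximation method, in the form used in [7]. We need the following known result.

**Robust sunflower lemma** ([6], in the improved form stated in [7, Theorem 1.3]). There is a constant $c$ with the following property. Let $p,\varepsilon\in(0,1/2]$, and consider a family of at least $(c\log(\ell/\varepsilon)/p)^\ell$ sets of size $\ell\ge1$. Then some proper subset of a member, united with a $p$-random set, includes a member with probability greater than $1-\varepsilon$.

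*Proof of Lemma 6.* **The circuit.** For a set $\alpha$ of literals, let $U_0(\alpha)$ say that $\alpha$ is contradictory or falsifies a clause of $G$. To compute $U_{j+1}$, repeat $2^{L+1}$ times the step "add every $u$ with $U_j(\alpha+\neg u)$", and then apply $U_0$. This is sound and simulates $\mathrm r_{j+1}$. So $U_k$ is a monotone circuit of size $2^{O(L)}$ for the unsatisfiability of $G\wedge\alpha$.

Given a set $\mathcal A$ of rows, let $\alpha$ consist of:

* the literals defining $P$;
* the switches describing $Q$;
* $\neg[z_{uv}=(a,b)]$, for each edge inside a block and each pair used on it by no row of $\mathcal A$.

Dualising $U_k$ gives a monotone circuit in $\mathcal A$ for the satisfiability of $G\wedge\alpha$. It has $S=2^{O(L)}$ gates, with binary ANDs and unbounded ORs. It accepts each point of $P$.

Two distinct rows *collide* if they agree on a stage-$s$ vertex. If the circuit accepts a collision-free $\mathcal A$, then $\mathcal A$ includes a point of $P$. Indeed, a model gives a point of $P$ whose value on each edge of a block comes from a row of $\mathcal A$. Adjacent edges meet in a stage-$s$ vertex, so they use the same row.

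**Approximation.** Let $\mathbf A$ contain each row of $\Sigma_i$ independently with probability $q/|\Sigma_i|$. This is at most $1/2$, since $|\Sigma_i|\ge N$. Put $\varepsilon=1/(4S(q+2)^n)$. A family of patterns accepts the sets that include one of its members.

Approximate each input by its one-row pattern, and each gate in three steps.

1. At an OR, unite the incoming families. At an AND, take those pairwise unions that are patterns.
2. While some unaccepted pattern $\omega$ of size at most $2W$ has $\mathbf A\cup\omega$ accepted with probability greater than $1-\varepsilon$, add $\omega$.
3. Keep the minimal patterns of size at most $W$. *Discard* the other minimal patterns.

By induction over the gates, each point of $P$ contains a discarded pattern or a pattern kept at the output.

**Discarded patterns.** At one gate, the minimal patterns of size $\ell$ have total weight less than $(c\log(\ell/\varepsilon)/q)^\ell$. To see this, replace the rows of each block by equally many copies, so that all blocks have a common size $\gamma$. Otherwise the sunflower lemma would apply to the copies of these patterns, with $p=q/\gamma$. The projection of a $p$-random set is stochastically dominated by $\mathbf A$. So after step 2, a proper subset of a minimal pattern would be accepted, which is impossible.

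We have $\log(\ell/\varepsilon)=O(n\log L)$, and $S\le2^{O(\ell)}$ for $\ell>W$. Summing over the gates gives bound 2.

**Output patterns.** Let $\omega$ be kept at the output. Adding a pattern $\omega'$ in step 2 changes the value on $\mathbf A\cup\omega$ with probability at most $\varepsilon\Pr[\omega'\setminus\omega\subseteq\mathbf A]$. Summing over patterns and gates gives at most $S\varepsilon(q+2)^n=1/4$. No other step increases acceptance. So the original circuit accepts $\mathbf A\cup\omega$ with probability at least $3/4$.

A row collides with at most a $1/N$ fraction of its block. Hence $\mathbf A\cup\omega$ has a collision with probability at most $n(q^2+q)/N\le1/4$. It therefore includes a point of $P$ with probability at least $1/2$. Bounding the expected number of such points gives
$$\tfrac12\le\sum_{\omega'\subseteq\omega}q^n\,\nu(P\mid\omega').$$
Replace $\omega$ by a subpattern $\omega'$ with $\nu(P\mid\omega')\ge\frac12(2q)^{-n}$. On each of the $2^n$ sets of blocks, such patterns have total weight at most $2(2q)^n\nu(P)$. This gives bound 1. ∎

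## 6. An entropy bound

Write $\mathbf H$ for Shannon entropy, with $w$ uniform. A function $\tau$ on a box is *definable* if there are pairwise contradictory sets of literals $Z_c$, one for each value $c$, such that $\hat w$ always satisfies $Z_{\tau(w)}$. The sequence of answers on $\hat w$ to adaptively chosen decision lists is definable.

**Lemma 7.** Take a comb with $M$ segments, and an allowed box that is full on the comb and fixed elsewhere. Let $\tau$ be definable on this box, with at most $2^h$ values. Then the average of $\mathbf H(\tau\mid w_{-U})$ over the segments $U$ is at most $801L^2$.

*Proof.* Take a run of consecutive segments, and split it into $2h$ *parts*, each a run of equally many segments. Fix everything outside the run. We prove that in the resulting box
$$\operatorname*{avg}_{\text{parts }U}\mathbf H(\tau\mid w_{-U})\le\Big(1-\frac1{800}\Big)\mathbf H(\tau)+L^2+2.\tag{1}$$
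Average over the fixed values and iterate $\lceil800\ln h\rceil$ times. As the initial entropy is at most $h$, this proves the lemma.

Let $C$ be a level set of $\tau$, and put $E=-\log\nu(C)$. For $w\in C$, put
$$\delta_U(w)=-\log\nu(C\mid w_{-U}).$$
The mean of $\delta_U$ over the whole box is $\mathbf H(\tau\mid w_{-U})$. For $U'\subseteq U$ and $w$ uniform in $C$,
$$\mathbb E\,\delta_{U'}\le\mathbb E\,\delta_U\le E,\qquad\Pr[\delta_{U'}>\delta_U+a]\le2^{-a}.\tag{2}$$
The first statement is nonnegativity of relative entropy. The second holds because fibres on which a set has less than $2^{-a}$ times its average density contain at most a $2^{-a}$ fraction of the set.

Let $P\supseteq C$ be the cell defined by the literals belonging to $C$. The ambiguity bound gives $\sum_C\nu(P)\le2^L$. Set aside the level sets with $E<L^2$, with $E>2h$, or with $\nu(P)>4^L\nu(C)$. They contribute at most
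$$L^2+2h2^{-h}+2h2^{-L}\le L^2+2$$
to the left side of (1).

For any other $C$, put
$$q=(2h)^4,\qquad n=\lfloor E/(4\log q)\rfloor,\qquad W=\lfloor n/4\rfloor.$$
Then $L\le W\le n\le2h$ and $n^2/q\le q^{-1/2}$. Group the parts into $n$ blocks, each with at least $h/n$ parts. Lemma 6 covers $P$ by patterns of size at most $n/2$ and total weight at most
$$2(4q)^n4^L2^{-E}+2q^{-(W+1)/2}\le2^{2L-E/2}+2^{1-E/32}\le2^{-E/40}.$$
Those with $\nu(C\mid\omega)<2^{E/80}\nu(C)$ cover at most half of $C$. So for at least half of the $w\in C$, some union $U$ of at least $n/2$ blocks has $\delta_U(w)\le E-E/80$.

Let $\xi(w)\ge0$ be the maximum of $\delta_B(w)-\delta_U(w)$ over unions of blocks $U$ and blocks $B\subseteq U$. By (2), $\Pr[\xi>a]\le4^n2^{-a}$, so $\mathbb E\,\xi\le2n+2$. It follows that
$$\operatorname*{avg}_B\mathbb E\,\delta_B\le E-\frac E{320}+2n+2\le E-\frac E{400}.$$
By (2), each saving $E-\mathbb E\,\delta_B$ is nonnegative and is inherited by the parts inside $B$. Each block has at least half the average number of parts. So the average saving over the parts is at least $E/800$, which proves (1). ∎

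## 7. Making the literals local

For a set $S$ of gadgets, let $J(S,s)$ consist of their stage-0 vertices, together with all vertices of stage at most $s$ whose support lies in $S$ and has size at least 2. Put $b=4L^3+1$.

**Lemma 8.** There are a set $S$ of $N_R$ gadgets, a box $Q$ obtained by fixing the vertices outside $J(S,1)$, and a set $\Omega\subseteq Q$ of density at least $2^{-b}$, with the following property. For all but $b|X|$ of the $t\in S$, there are a literal $u_t$ and a non-unary $\theta_t$ such that
$$\hat w(u_t)=\theta_t(w^t)\qquad\text{for all }w\in\Omega.$$

*Proof.* We run Lemma 5 for many gadgets, using guessed answers. The conditioning step is the "correlation rounding" idea; see [8].

Let $w\in Y$ be uniform. We construct random sets $[N]=S_0\supset\dots\supset S_R$, independent of $w$, with $|S_e|=N_e$. We also construct transcripts $\tau_e(w)$, starting with the empty transcript $\tau_0$. Put
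$$J_e=J(S_e,R+1-e),\qquad\Pi_e=(\tau_e,w_{-J_e}).$$
For fixed random choices, $\Pi_e$ will determine $\Pi_{e-1}$. It will also determine a guess for the round-$e$ answer, for every $t\in S_e$ and $x\in X$.

**Round $e$.** The earlier guesses determine a decision list for each $t\in S_{e-1}$ and $x\in X$. Let $\lambda_t(w)$ be the answer on $\hat w$ to the list for $(t,w^t)$.

Choose at random distinct $t_1,\dots,t_K\in S_{e-1}$ and a set $S'$ of $N_e-1$ further gadgets in $S_{e-1}$. Put
$$S_e=S'\cup\{t_K\},\qquad\tau_e=(\tau_{e-1},\lambda_{t_1},\dots,\lambda_{t_{K-1}}).$$
Let $J'$ consist of the vertices in $J(S'\cup\{t_1,\dots,t_K\},R+1-e)$ whose support meets $S'$. We claim that, on average over the choices,
$$\mathbf H(\tau_e,\lambda_{t_K}\mid w_{-J'})=O(L^2).\tag{3}$$

For a function $\tau$ of $w$ and disjoint $U,U'$, the chain rule and independence of the coordinates give
$$\mathbf H(\tau\mid w_{-(U\cup U')})\le\mathbf H(\tau\mid w_{-U})+\mathbf H(\tau\mid w_{-U'}).$$
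Split $J'$ into $O(1)$ kinds of vertices: the stage-0 vertices in each direction $i$, the handles of each stage, and the links of each stage. No two vertices of one kind are adjacent. It suffices to treat one kind.

Fix the earlier choices and $t_1,\dots,t_K$. From the rest of $S_{e-1}$, draw $M$ disjoint random copies of $S'$ and $M$ further gadgets as tags. The copies give disjoint sets $I_1,\dots,I_M$ of the chosen kind. Their comb of stage $R+2-e$ lies in $J_{e-1}$. It contains at most one stage-0 vertex of each gadget, and none of any gadget queried in $(\tau_e,\lambda_{t_K})$.

Fixing everything outside this comb therefore gives an allowed box. On that box, each list used in $(\tau_e,\lambda_{t_K})$ is determined by the earlier answers. So this function is definable, and it has at most $2^{(L+2)RK}=2^h$ values. It does not depend on $S'$. Since $I_j$ lies in the $j$th segment, Lemma 7 proves (3).

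The pair $(w_{-J_e},w^{t_K})$ determines $w_{-J'}$. So on average
$$\mathbf H(\tau_e\mid w_{-J_e})\le O(L^2)+\log|X|\le L^3.\tag{4}$$
Next expand (3) by the chain rule. By symmetry, the averaged terms for $\lambda_{t_1},\dots,\lambda_{t_K}$ are nonincreasing. So on average
$$\mathbf H(\lambda_{t_K}\mid\Pi_e,w^{t_K})\le L^3/K.\tag{5}$$

For $(t,x)$, guess the most likely value of $\lambda_t$ given $\Pi_e$ and $w^t=x$. If that event is impossible, guess arbitrarily. The error probability of such a guess is at most the entropy. Given $S_e$ and $t_1,\dots,t_{K-1}$, the gadget $t_K$ is uniform in $S_e$. So for uniform $t\in S_e$, the guess for $(t,w^t)$ differs from $\lambda_t(w)$ with probability at most $L^3/K$.

**Conclusion.** Call $w$ *correct* if these guesses are right in all rounds, for all $t\in S_R$. Since $S_R$ is a uniform subset of each $S_e$, the probability of being incorrect is at most $RN_RL^3/K=1/100$.

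Consider the level set of $\Pi_R$ containing $w$, inside the box given by $w_{-J_R}$. By (4) and Markov's inequality, its density is below $2^{-4L^3}$ with probability at most $1/4$. Fewer than half its points are correct with probability at most $1/50$. Fix choices and a level set avoiding both events. Let $Q$ be its box, let $\Omega$ be its set of correct points, and put $S=S_R$.

If $j$ gadgets each miss a state on $\Omega$, then $2^{-b}\le(1-1/|X|)^j$, so $j\le b|X|$. For any other $t\in S$, choose a point of $\Omega$ in each state. The guesses, which are constant on $\Omega$, are the true answers for the corresponding family of models. Lemma 5 gives $u_t$ and a non-unary $\theta_t$. The values of $\theta_t$ are the guesses in the round that queries $u_t$, so they are right on all of $\Omega$. ∎

## 8. The contradiction

Take $S,Q,\Omega$ from Lemma 8. For each non-exceptional $t$, Lemma 1 gives an admissible square $\sigma_t$ on which $\theta_t$ depends on both directions. Negating $u_t$ and $\theta_t$ if necessary, the set
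$$\Lambda_t=\{x\in\sigma_t:\theta_t(x)=1\}$$
is a diagonal or consists of three corners.

Write $n=n_0$ and $W=W_0$. Reserve $n$ gadgets of $S$ as tags. Among the remaining non-exceptional gadgets, choose a set $S^*$ of at least $N_R/4$ whose sets $\Lambda_t$ have the same shape.

Call $t\in S^*$ *open* at $w$ if $w^t\in\Lambda_t$. For uniform $w\in Q$, the expected number of open gadgets is at least $4T$. By Chernoff's bound, fewer than $T$ are open with probability at most $e^{-T}\le2^{-b-1}$.

### Choosing a cell

Consider the $d$-dimensional hypercube with every edge repeated 1000 times. It has $n$ vertices, degree $\Delta$ and $T$ edges.

If $w$ has at least $T$ open gadgets, identify the first $T$ with these edges, in a fixed order. Each such gadget has two vertices that vary in $\sigma_t$. Put one into $I_i$ and the other into $I_j$, where $ij$ is its edge. Build the stage-1 comb of $I_1,\dots,I_n$ with the reserved tags. It lies in $J(S,1)$. Define three sets.

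* $Q(w)$ is the allowed box that agrees with $w$ outside the comb, equals $\sigma_t$ on the $T$ selected gadgets, and is full on the comb's handles and links.
* $\Lambda(w)$ is the subset of $Q(w)$ on which all the selected gadgets are open.
* $P(w)$ is the cell in $Q(w)$ defined by giving $u_t$ the value $\theta_t(w^t)$, for all $t\in S^*$.

The sets $\Lambda(w)$ partition the points with at least $T$ open gadgets. Both $Q(w)$ and $P(w)$ depend only on the class $\Lambda(w)$, and $\Lambda(w)\cap\Omega\subseteq P(w)$.

A model of $G$ witnesses membership in the cell of at most one class. Indeed, the selected gadgets are the first $T$ in $S^*$ whose state lies in $\sigma_t$ and whose $u_t$ is true. The class is then determined by the values outside the comb. Summing over the classes, we get
$$\sum|P|\le2^L|Q|,\qquad\sum|\Lambda|\le|Q|,\qquad\sum|\Lambda\cap P|\ge2^{-b-1}|Q|.$$
So some class satisfies $2^{-L}|P|+|\Lambda|\le2^{b+2}|\Lambda\cap P|$. Let $\nu$ be uniform on its box and $\mu$ uniform on $\Lambda$. Then
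$$\mu(P)\ge2^{-b-2},\qquad\nu(P)\le2^{L+b+2}(3/4)^T\le2^{-0.2\Delta n}.\tag{6}$$

### Covering the cell

Apply Lemma 6 with the $n$ segments as blocks and $q=n^{160}=2^{0.16\Delta}$. We bound the $\mu$-measure covered by three classes of patterns.

*Short patterns.* A pattern of size at most $W$ has $\mu(\omega)\le2^{\Delta W}\nu(\omega)$. By (6), these patterns cover measure at most
$$2^{\Delta W}\cdot2(4q)^n\cdot2^{-0.2\Delta n}\le2^{-W}.$$

*Atypical long patterns.* In the three-corner case, each varying stage-0 vertex has a *rare* value, of $\mu$-probability $1/3$. At most one vertex per gadget takes its rare value. Call a pattern of size $\ell>W$ *typical* if at least $0.3\ell\Delta$ of its $\ell\Delta$ stage-0 values are rare. In the diagonal case, call every such pattern typical.

On a given set of $\ell$ blocks, Hoeffding's inequality bounds the probability of an atypical pattern by $e^{-\ell\Delta/450}\le n^{-3\ell}$. So the atypical patterns cover measure at most
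$$\sum_{\ell>W}n^\ell n^{-3\ell}\le2^{-W}.$$

*Typical long patterns.* Let $\omega$ be typical, of size $\ell\le2W$. Let $j$ count the selected gadgets with both varying vertices in its blocks. By the edge-isoperimetric inequality, $\ell$ vertices of a hypercube span at most $\frac12\ell\log\ell$ edges. Hence $j\le500\ell\log(2W)=0.005\ell\Delta$.

The ratio $\mu(\omega)/\nu(\omega)$ is a product over gadgets. In the diagonal case it is at most $2^j$. In the three-corner case, a gadget with one vertex in the pattern contributes $2/3$ if its value is rare, and $4/3$ otherwise. A gadget with both vertices in the pattern contributes at most twice the product of these two factors. In either case,
$$\frac{\mu(\omega)}{\nu(\omega)}\le2^j(4/3)^{\ell\Delta}2^{-0.3\ell\Delta}\le2^{0.13\ell\Delta}=n^{130\ell}.$$
So these patterns cover measure at most
$$\sum_{\ell>W}\big(n^{132}/n^{160}\big)^\ell\le2^{-W}.$$

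Altogether $\mu(P)\le3\cdot2^{-W}$. Since $W\ge L^4$ and $b=4L^3+1$, this contradicts (6). So $G$ does not exist. Together with Lemma 3, this proves the Theorem. ∎

## References

1. M. Gwynne, O. Kullmann. *Generalising unit-refutation completeness and SLUR via nested input resolution.* arXiv:1204.6529.
2. M. Gwynne, O. Kullmann. *Trading inference effort versus size in CNF knowledge compilation.* arXiv:1310.5746. See also arXiv:1302.4421.
3. P. Kučera, P. Savický. *Bounds on the size of PC and URC formulas.* JAIR 69 (2020), 1395–1420.
4. C. Bessiere, G. Katsirelos, N. Narodytska, T. Walsh. *Circuit complexity and decompositions of global constraints.* IJCAI 2009.
5. M. Gwynne, O. Kullmann. *A framework for good SAT translations, with applications to CNF representations of XOR constraints.* arXiv:1406.7398.
6. R. Alweiss, S. Lovett, K. Wu, J. Zhang. *Improved bounds for the sunflower lemma.* Annals of Mathematics 194 (2021).
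7. B. P. Cavalar, M. Kumar, B. Rossman. *Monotone circuit lower bounds from robust sunflowers.* arXiv:2012.03883. Theorem 1.3 there incorporates improvements by Rao, Tao, and Bell–Chueluecha–Warnke.
8. P. Raghavendra, N. Tan. *Approximating CSPs with global cardinality constraints using SDP hierarchies.* SODA 2012.
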